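# A short proof of Atiyah–Segal gluing for two-dimensional perturbative scalar field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kandel, Mnev and Wernli proved that the perturbative partition function of a massive scalar field on a Riemannian surface satisfies a gluing formula and defines a functor on Riemannian cobordisms. We give a short proof of both statements at full strength. With the interaction vertices held fixed, gluing is the Gaussian integral of the exponential of one linear function. A bound from the maximum principle then allows us to integrate over the vertices. The remaining statements concern the free field and rest on one explicit approximate solution of the Helmholtz equation. They include the Burghelea–Friedlander–Kappeler formula, which we prove rather than quote.

## 1. The theorem

### 1.1. Definitions and statement

A *surface* is a compact oriented smooth Riemannian 2-manifold, possibly disconnected and possibly with boundary. Fix $m>0$ and a formal power series $p(\phi)=\sum_{k\ge3}p_k\phi^k/k!$.

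Let $A_\Sigma=\Delta+m^2$ with Dirichlet conditions, where $\Delta\ge0$, and let $G_\Sigma$ be its Green function. Let $P_\Sigma\eta$ solve $(\Delta+m^2)u=0$ with boundary value $\eta$. Its outward normal derivative is $D_\Sigma\eta=\partial_\nu P_\Sigma\eta$. On a closed 1-manifold $Y$ put $\varkappa=(\Delta_Y+m^2)^{1/2}$. We write $\det$ for the zeta-regularized determinant and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing.

For a finite measure space $X$ put
$$\mathcal L(X)=\bigcap_{q<\infty}L^q(X).$$
By Hölder's inequality this is an algebra. A *tadpole function* is any $\tau\in\mathcal L(\Sigma)$.

**The partition function.** As in [KMW], set
$$Z^\tau_\Sigma(\eta)=(\det A_\Sigma)^{-1/2}e^{-\frac12\langle\eta,D_\Sigma\eta\rangle}\,W^\tau_\Sigma(\eta),\qquad
W^\tau_\Sigma(\eta)=\sum_\Gamma\frac{\hbar^{\,e-n-b/2}}{|\mathrm{Aut}\,\Gamma|}F_\Gamma(\eta).$$
Here $\Gamma$ has $e$ edges, $n$ bulk vertices and $b$ univalent boundary vertices, and no edge joins two boundary vertices. The weight $F_\Gamma$ is the integral, over positions $(x_i)\in\Sigma^n$ of the bulk vertices, of the product of:

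- $-p_k$ for each $k$-valent bulk vertex;
- $G_\Sigma(x_i,x_j)$ for each edge between distinct bulk vertices;
- $\tau(x_i)$ for each loop at $x_i$;
- $P_\Sigma\eta(x_i)=-\int_{\partial\Sigma}\partial_\nu G_\Sigma(x_i,y)\eta(y)\,dy$ for each edge from $x_i$ to the boundary.

Finitely many graphs contribute to each power of $\hbar^{1/2}$. All statements about such series are meant coefficientwise.

Call a distribution $\eta$ *tame* if $P_\Sigma\eta\in\mathcal L(\Sigma)$. Smooth functions are tame. Since $G_\Sigma\in\mathcal L(\Sigma^2)$ by (3) below, $F_\Gamma(\eta)$ converges absolutely for tame $\eta$.

**Cutting.** Let $Y$ be a closed 1-submanifold of the interior of $\Sigma$, and let $\Sigma'$ be $\Sigma$ cut along $Y$. Write $(\eta,\xi)$ for the boundary value on $\Sigma'$ that equals $\eta$ on $\partial\Sigma$ and $\xi$ on both copies of $Y$. Define $P_0,U,B$ and symmetric $D_0,N$ by
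$$P_{\Sigma'}(\eta,\xi)=P_0\eta+U\xi,$$
$$\langle(\eta,\xi),D_{\Sigma'}(\eta,\xi)\rangle=\langle\eta,D_0\eta\rangle+2\langle B\eta,\xi\rangle+\langle\xi,N\xi\rangle .$$
For $x$ interior to $\Sigma'$ we have $U\xi(x)=\langle U_x,\xi\rangle$ with $U_x\in C^\infty(Y)$. Put
$$K=N^{-1},\qquad \rho(x)=\langle U_x,KU_x\rangle .$$
An assignment $\Sigma\mapsto\tau_\Sigma$ of tadpole functions, compatible with disjoint unions, is *local* if $\tau_\Sigma=\tau_{\Sigma'}+\rho$ whenever $\Sigma=\Sigma_L\cup_Y\Sigma_R$ and $\Sigma'=\Sigma_L\sqcup\Sigma_R$.

Let $\theta_\Sigma$ be the Dirichlet heat kernel of $\Delta$. The *zeta tadpole* $\tau^\zeta_\Sigma(x)$ is the constant term at $z=1$ of
$$\zeta_\Sigma(z,x)=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}e^{-m^2t}\theta_\Sigma(t,x,x)\,dt .$$

**Pairings.** Write $T\asymp\varkappa$ if $T$ is self-adjoint and $C^{-1}\varkappa\le T\le C\varkappa$ as forms. Since $\varkappa^{-5/4}$ is trace class, the real Sobolev space $E(Y)=H^{-1/8}(Y)$ then carries a Gaussian probability measure $\mu_T$ with
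$$\int e^{\langle f,\xi\rangle}\,d\mu_T(\xi)=e^{\frac12\langle f,T^{-1}f\rangle}\qquad(f\in C^\infty(Y)).\tag{1}$$
Put $\mu'_T=(\det T)^{-1/2}\mu_T$. The gluing pairing of [KMW] is integration against $\mu'_N$, and their functorial state space is
$$H_Y=L^2(\mu'_{2\varkappa})[[\hbar^{1/2}]].$$
They also write these pairings as sums over perfect matchings. We check in §4 that the two descriptions agree.

**Theorem** (Kandel–Mnev–Wernli).

**(a) Gluing.** *Let $\tau'$ be any tadpole function on $\Sigma'$. Then $\tau=\tau'+\rho$ is a tadpole function on $\Sigma$, and for smooth $\eta$,*
$$Z^\tau_\Sigma(\eta)=e^{-\frac12\langle\eta,D_0\eta\rangle}\int\widehat Z(\eta,\xi)\,d\mu'_N(\xi),$$
*where $\widehat Z(\eta,\xi)=(\det A_{\Sigma'})^{-1/2}e^{-\langle B\eta,\xi\rangle}W^{\tau'}_{\Sigma'}(\eta,\xi)$.*

**(b) Locality.** *The zeta tadpoles form a local assignment of tadpole functions.*

**(c) Functoriality.** *For any local assignment, the functions $\overline Z_\Sigma(\eta)=e^{\frac12\langle\eta,\varkappa\eta\rangle}Z_\Sigma(\eta)$ define elements of $H_{\partial\Sigma}$. Regarded as kernels of Hilbert–Schmidt operators, they define a functor $Y\mapsto H_Y$, $\Sigma\mapsto\overline Z_\Sigma$ on the semicategory of Riemannian 2-cobordisms.*

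The objects of this semicategory carry two-sided collars, so that glued metrics are smooth. No product structure is assumed.

If $\Sigma'=\Sigma_L\sqcup\Sigma_R$, then in the notation of [KMW] we have $N=D_{\Sigma_L,\Sigma_R}$, $\tau=\tau_L*\tau_R$ and $\widehat Z=\widehat Z_{\Sigma_L}\widehat Z_{\Sigma_R}$. Thus (a) is their Theorem 6.1, (a) and (b) give their Theorem 1.1, and (c) is their Theorem 1.2 in the general form of their §7.3. Our version of (a) also allows non-separating cuts.

### 1.2. Earlier proofs and what is new

The proof in [KMW] cuts and reassembles Feynman graphs. It quotes the determinant formula of Burghelea, Friedlander and Kappeler [BFK, Le].

Two other approaches give closely related theorems. Pickrell [P] and Lin [Li] prove non-perturbative gluing for polynomials bounded below, and [GKRV] treats Liouville theory. These proofs use the Gaussian free field on the surface, its Markov decomposition, and a limit of regularized interactions. Ivanov [I] proves perturbative gluing in any dimension for a theory with a cutoff. On finite graphs, gluing reduces to Gaussian integrals and Schur complements [CKMW], and our algebra is modelled on that case.

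What is new here is the proof. We treat the tadpole as the diagonal of a finite matrix and integrate over the interface field *before* integrating over the vertices. There is then nothing to regularize, and no random field on the surface is needed. The steps of [KMW] are replaced as follows.

| In [KMW] | Here |
|---|---|
| Decorated graphs, a gluing product, comparison of automorphism groups | One use of (1) |
| Singularities of wave functions on all diagonals | The bound (6) and Hölder's inequality |
| Boundary asymptotics of the zeta tadpole, comparison with point splitting | The maximum principle |
| Symbol calculus for $D_\Sigma$ | One explicit approximate solution |
| The BFK formula, quoted | Proved from the same approximate solution |

We use no result of [KMW] and no pseudodifferential calculus. We do not reprove their auxiliary pointwise bounds on wave functions or the sharp order of $D_\Sigma-\varkappa$, since the theorem needs neither.

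## 2. Classical facts

Besides basic operator theory and Gaussian measure theory [Bo], we use the following.

**The Dirichlet problem** [T, Ch. 5]. The function $G_\Sigma$ is smooth off the diagonal, up to the boundary. In particular $B$ has a smooth kernel. By the maximum principle, the Poisson kernel is nonnegative and has mass at most 1. Green's formula gives
$$P_\Sigma^*=-\partial_\nu A_\Sigma^{-1},\qquad
\langle v|_{\partial\Sigma},D_\Sigma\eta\rangle=\int_\Sigma\big(dv\cdot dP_\Sigma\eta+m^2v\,P_\Sigma\eta\big).\tag{2}$$
By the trace theorem, $D_\Sigma\asymp\varkappa$, and hence $N\asymp\varkappa$. Since $(\Delta+1)^{-1}:L^2\to H^2$ is bounded, $P_\Sigma^*:L^2\to H^{1/2}$ is norm-continuous in $m$ and uniformly bounded for $m\ge m_0>0$.

**The heat kernel** [Ch]. Embed $\Sigma$ in a closed surface $M$ by extending its metric to the double, and let $d$ be the distance in $M$. For all $t>0$,
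$$0\le\theta_\Sigma\le\theta_M\le C\big(1+t^{-1}e^{-d(x,y)^2/Ct}\big),\qquad \theta_M(t,x,x)=\frac1{4\pi t}+O(1).$$
Integrating against $e^{-m^2t}dt$ gives
$$0\le G_\Sigma(x,y)\le C\big(1+\log^+(1/d(x,y))\big).\tag{3}$$
As $t\to0$, the heat trace satisfies [MS, BG]
$$\int_\Sigma\theta_\Sigma(t,x,x)\,dx=\frac{|\Sigma|}{4\pi t}-\frac{|\partial\Sigma|}{8\sqrt{\pi t}}+\frac{\chi(\Sigma)}6+O(\sqrt t).\tag{4}$$

## 3. Cutting the linear problem

The identities in the first lemma are well-known Schur complement formulas; compare [Ca, KMW].

**Lemma 1.** *For distinct $x,y$ interior to $\Sigma'$,*
$$G_\Sigma(x,y)=G_{\Sigma'}(x,y)+\langle U_x,KU_y\rangle,\qquad P_\Sigma=P_0-UKB,\qquad D_\Sigma=D_0-B^*KB.\tag{5}$$
*Moreover $KU_x=G_\Sigma(x,\cdot)|_Y$, and*
$$0\le\rho(x)\le C\big(1+\log^+(1/d(x,Y))\big).\tag{6}$$
*In particular $\rho\in\mathcal L(\Sigma)$.*

*Proof.* Let $\eta$ be smooth and let $f$ be a test function in the interior of $\Sigma'$. Put $u=G_\Sigma f+P_\Sigma\eta$ and $\xi=u|_Y$. By uniqueness for the Dirichlet problem on $\Sigma'$,
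$$u=G_{\Sigma'}f+P_0\eta+U\xi .$$
Since $u$ is smooth across $Y$, its two outward normal derivatives there sum to zero. By (2) this says $-U^*f+B\eta+N\xi=0$, so
$$\xi=K(U^*f-B\eta).$$
Substituting gives the first two identities in (5). Taking $f=0$ and applying $\partial_\nu$ on $\partial\Sigma$ gives the third.

Taking $\eta=0$ gives $(G_\Sigma f)|_Y=KU^*f$, that is, $KU_x=G_\Sigma(x,\cdot)|_Y$. Since $U_x\ge0$ has mass at most 1, we get $0\le\rho(x)\le\max_YG_\Sigma(x,\cdot)$. Now apply (3). ∎

By continuity, $P_\Sigma\eta=P_0\eta-UKB\eta$ holds at interior points of $\Sigma'$ for all $\eta\in E(\partial\Sigma)$.

**Proof of (b).** Fix $x$ interior to $\Sigma'$. The function $(\theta_\Sigma-\theta_{\Sigma'})(t,x,\cdot)$ solves the heat equation on $\Sigma'$ with zero initial value and bounded nonnegative boundary values. By the maximum principle it is bounded and nonnegative.

Hence $\zeta_\Sigma(z,x)-\zeta_{\Sigma'}(z,x)$ is holomorphic for $\operatorname{Re}z>0$. By dominated convergence and (5), its value at $z=1$ is
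$$\int_0^\infty e^{-m^2t}(\theta_\Sigma-\theta_{\Sigma'})(t,x,x)\,dt=\lim_{y\to x}(G_\Sigma-G_{\Sigma'})(x,y)=\rho(x).\tag{7}$$
This is locality.

On the closed surface $M$, the zeta tadpole exists and is bounded, because $\theta_M(t,x,x)-(4\pi t)^{-1}$ is bounded. Apply (7) and (6) to $M$ cut along $\partial\Sigma$. It follows that $\tau^\zeta_\Sigma$ exists and lies in $\mathcal L(\Sigma)$. ∎

## 4. Gluing the sum over graphs

**Proposition 2.** *Let $\tau=\tau'+\rho$ and let $\eta\in E(\partial\Sigma)$ be tame. Then $(\eta,\xi)$ is tame for $\mu_N$-almost every $\xi$, and*
$$\int e^{-\langle B\eta,\xi\rangle}\,W^{\tau'}_{\Sigma'}(\eta,\xi)\,d\mu_N(\xi)=e^{\frac12\langle B\eta,KB\eta\rangle}\,W^\tau_\Sigma(\eta).$$
*The integral converges absolutely.*

*Proof.* Define $G_\Sigma(x,x)=\tau(x)$ and $G_{\Sigma'}(x,x)=\tau'(x)$. The hypothesis $\tau=\tau'+\rho$ says exactly that the first identity in (5) also holds for $x=y$.

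For distinct interior points $x_1,\dots,x_n$ of $\Sigma'$ and $\alpha\in\mathbb R^n$, put
$$\Phi_\Sigma(\eta)=\exp\Big(\sum_i\alpha_iP_\Sigma\eta(x_i)+\frac12\sum_{i,j}\alpha_i\alpha_jG_\Sigma(x_i,x_j)\Big),$$
and define $\Phi_{\Sigma'}$ in the same way. The Feynman rules have the usual generating form
$$W^\tau_\Sigma(\eta)=\sum_{n\ge0}\frac1{n!}\int_{\Sigma^n}\mathcal V_n\Phi_\Sigma(\eta)\,dx,\qquad
\mathcal V_n=\prod_{i=1}^n\Big(-\hbar^{-1}p(\hbar^{1/2}\partial_{\alpha_i})\Big)\Big|_{\alpha=0}.\tag{8}$$
Indeed, $\partial_{\alpha_1}^{k_1}\cdots\partial_{\alpha_n}^{k_n}\Phi_\Sigma|_{\alpha=0}$ is a sum over partial matchings of labelled half-edges, $k_i$ of them at $x_i$. Unmatched half-edges go to the boundary. A graph $\Gamma$ arises from $n!\prod k_i!/|\mathrm{Aut}\,\Gamma|$ such labelled configurations, and $\sum_i(k_i/2-1)=e-n-b/2$.

*The identity at fixed vertices.* The function $\Phi_{\Sigma'}(\eta,\xi)$ depends on $\xi$ only through the factor $e^{\langle J,\xi\rangle}$, where $J=\sum_i\alpha_iU_{x_i}$ is smooth. We have
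$$\tfrac12\langle J-B\eta,K(J-B\eta)\rangle=\tfrac12\sum_{i,j}\alpha_i\alpha_j\langle U_{x_i},KU_{x_j}\rangle-\sum_i\alpha_i\,UKB\eta(x_i)+\tfrac12\langle B\eta,KB\eta\rangle .$$
So (1) and (5) give
$$\int e^{-\langle B\eta,\xi\rangle}\,\Phi_{\Sigma'}(\eta,\xi)\,d\mu_N(\xi)=e^{\frac12\langle B\eta,KB\eta\rangle}\,\Phi_\Sigma(\eta).\tag{9}$$
Gaussian variables have all exponential moments, so we may apply $\mathcal V_n$ under the integral in (9).

*Integration over the vertices.* The variable $U\xi(x)$ is centred Gaussian with variance $\rho(x)$. By (6),
$$\iint|U\xi(x)|^q\,d\mu_N(\xi)\,dx=C_q\int_\Sigma\rho^{q/2}<\infty\qquad(1\le q<\infty).\tag{10}$$
Also $P_0\eta=P_\Sigma\eta+UKB\eta$ lies in $\mathcal L(\Sigma)$, because $|UKB\eta|^2\le\langle B\eta,KB\eta\rangle\,\rho$ by Cauchy–Schwarz. Thus $(\eta,\xi)$ is tame for almost every $\xi$.

Each coefficient of $e^{-\langle B\eta,\xi\rangle}\mathcal V_n\Phi_{\Sigma'}$ is a polynomial in
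$$G_{\Sigma'}(x_i,x_j)\ \ (i\ne j),\qquad\tau'(x_i),\qquad P_0\eta(x_i),\qquad U\xi(x_i),\qquad e^{-\langle B\eta,\xi\rangle}.$$
All of these lie in the algebra $\mathcal L(\Sigma^n\times E(Y),\,dx\,d\mu_N)$. Fubini's theorem and (8) finish the proof. ∎

**Comparison with the sum over matchings.** For a functional $\int_{Y^b}\psi(y)\xi(y_1)\cdots\xi(y_b)\,dy$, the expectation in [KMW] is
$$(\det N)^{-1/2}\sum_{\text{perfect matchings}}\ \int_{Y^b}\psi(y)\prod_{\{i,j\}}K(y_i,y_j)\,dy .$$
At fixed $x_1,\dots,x_n$ our kernels $\psi$ are smooth, so this is the $\mu'_N$-integral by Wick's theorem. The factor $e^{-\langle B\eta,\xi\rangle}$ may be expanded, since its Taylor series converges in every $L^q$ with $q<\infty$. It remains to exchange the $x$- and $y$-integrals.

Letting $x$ tend to $Y$ in $UKg(x)=\int_YG_\Sigma(x,y)g(y)\,dy$ shows that $K$ has kernel $G_\Sigma|_{Y\times Y}\ge0$. Also $U_x\ge0$. So integrating absolute values over $y$ produces only the factors $\langle U_{x_i},KU_{x_j}\rangle$, $\langle U_{x_i},K|B\eta|\rangle$ and constants. These lie in $\mathcal L(\Sigma^n)$ by Cauchy–Schwarz and (6), which justifies the exchange.

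The same bounds apply to $(2\varkappa)^{-1}$. Its kernel is $O(1+K)$, since both kernels equal $-\frac1{2\pi}\log d+O(1)$ near the diagonal.

Finally, any kernel that is smooth off the diagonals and has absolutely convergent self-pairing is a limit of smooth kernels in the pairing norm: cut it off near the diagonals and use dominated convergence. Polynomials with smooth kernels are dense in Gaussian $L^2$. So the completed state space is the $L^2$ space of §1.1.

## 5. The free field

### 5.1. One estimate

Near a boundary circle of length $l$, write the metric as $dr^2+h(s,r)^2ds^2$. Here $s$ is arclength, $r$ is the distance to the boundary, and $h=1+a(s)r+O(r^2)$. For $k\in(2\pi/l)\mathbb Z$, let $e_k=l^{-1/2}e^{iks}$, extended by zero to the other circles. Then $\varkappa e_k=\omega e_k$, where $\omega=\omega_k=(k^2+m^2)^{1/2}$. Sums over modes include all circles.

**Lemma 3.** *With $C$ independent of $k$ and of $m\ge m_0>0$,*
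$$\Big\|D_\Sigma e_k-\Big(\omega+\frac{m^2a}{2\omega^2}\Big)e_k\Big\|_{H^{1/2}(\partial\Sigma)}\le C\omega^{-1/2}.\tag{11}$$
*Consequently, for fixed $m$, the operator $S_\Sigma=D_\Sigma-\varkappa$ is bounded from $H^{-1/8}$ to $H^{1/8}$.*

*Proof.* We use a two-term WKB ansatz. In the collar,
$$\Delta=-h^{-1}\partial_rh\,\partial_r-h^{-1}\partial_sh^{-1}\partial_s.$$
Thus $\Delta+m^2=L_2+L_1+L_0$, where
$$L_2=-\partial_r^2-\partial_s^2+m^2,\qquad L_1=-a\partial_r+2ar\partial_s^2,\qquad L_0=O(r)\partial_r+O(r)\partial_s+O(r^2)\partial_s^2.$$
Let $\beta(r)$ be a cutoff supported in the collar and equal to 1 near $r=0$. Put
$$w=e^{-\omega r}e_k,\qquad q(r)=\frac{k^2r^2}{2\omega}-\frac{m^2r}{2\omega^2},\qquad u=\beta\,(w+aqw).$$
Since $-q''+2\omega q'=2k^2r-\omega$, direct computation gives
$$L_2w=0,\qquad L_1w+L_2(aqw)=-(a''+2ika')\,qw.$$

Say that a function has *order* $j$ if it is bounded by $C\omega^j(1+\omega r)^Ce^{-\omega r}$. Then $w$ has order $0$ and $aqw$ has order $-1$. Each derivative of these functions raises the order by at most one, and each factor $r$ lowers it by one. So $L_j$ raises their order by at most $j$.

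It follows that $(a''+2ika')qw$, $L_0w$ and $(L_1+L_0)(aqw)$ have order $0$. So do the terms containing derivatives of $\beta$, which are supported away from $r=0$. Hence $f=(\Delta+m^2)u$ has order $0$, and $\|f\|_{L^2}\le C\omega^{-1/2}$.

Now $P_\Sigma e_k=u-A_\Sigma^{-1}f$, so $D_\Sigma e_k=\partial_\nu u+P_\Sigma^*f$ by (2). Since $\partial_\nu u=(\omega-aq'(0))e_k$, the uniform bound on $P_\Sigma^*$ proves (11).

For fixed $m$, (11) gives $\|S_\Sigma e_k\|_{H^{1/2}}\le C\omega_k^{-1/2}$. The Hermitian matrix $(S_{jk})$ of $S_\Sigma$ therefore satisfies $\sum_j\omega_j|S_{jk}|^2\le C\omega_k^{-1}$. By symmetry,
$$\sum_{j,k}(\omega_j\omega_k)^{1/4}|S_{jk}|^2\le2\sum_{\omega_j\ge\omega_k}\omega_j\,\omega_k^{-1/2}|S_{jk}|^2\le C\sum_k\omega_k^{-3/2}<\infty .$$
So $\varkappa^{1/8}S_\Sigma\varkappa^{1/8}$ is Hilbert–Schmidt, hence bounded. ∎

### 5.2. Changing the covariance

Let $\mathcal S$ be the space of symmetric bounded operators $H^{-1/8}(Y)\to H^{1/8}(Y)$, that is, of continuous quadratic forms on $E(Y)$. Call $T$ *regular* if $T\asymp\varkappa$ and $T-2\varkappa\in\mathcal S$. By Lemma 3, $2D_\Sigma$ is regular. So is $N$, because $N-2\varkappa$ is the form $S_{\Sigma'}$ restricted to the values $(0,\xi)$.

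We use the classical value
$$\det(2\varkappa)=\prod_i2\sinh(ml_i/2),\tag{12}$$
where the $l_i$ are the lengths of the circles of $Y$. The next lemma is standard, and we include its proof.

**Lemma 4.** *Regular operators have zeta determinants. Along a path of regular operators that is $C^1$ in the norm of $\mathcal S$,*
$$\partial_\sigma\log\det T_\sigma=\operatorname{tr}(\dot T_\sigma T_\sigma^{-1}).\tag{13}$$
*If $T=2\varkappa+S$ is regular and $\det_F$ denotes the Fredholm determinant, then*
$$\det T=\det(2\varkappa)\,{\det}_F\big(1+S(2\varkappa)^{-1}\big),\qquad d\mu'_T=e^{-\frac12\langle\xi,S\xi\rangle}d\mu'_{2\varkappa}.\tag{14}$$

*Proof.* For large $\operatorname{Re}z$ we have $\partial_\sigma\operatorname{tr}T_\sigma^{-z}=-z\operatorname{tr}(\dot T_\sigma T_\sigma^{-1-z})$. The eigenvalues of $T_\sigma$ grow linearly. By operator monotonicity, $\pm\dot T_\sigma\le C\varkappa^{-1/4}\le C'T_\sigma^{-1/4}$. So the last trace is holomorphic for $\operatorname{Re}z>-1/4$, with bounds locally uniform in $\sigma$.

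Integrating along the path $2\varkappa+\sigma S$, $0\le\sigma\le1$, continues $\operatorname{tr}T^{-z}-\operatorname{tr}(2\varkappa)^{-z}$ holomorphically to that half-plane. So $\det T$ exists. Integrating along a general path and differentiating at $z=0$ gives (13).

The operator $(2\varkappa)^{-1/2}S(2\varkappa)^{-1/2}$ is trace class, because $\varkappa^{-5/8}$ is Hilbert–Schmidt. Let $(f_j)$ be an orthonormal eigenbasis, with eigenvalues $c_j>-1$. By (13),
$$\log\frac{\det T}{\det(2\varkappa)}=\int_0^1\sum_j\frac{c_j}{1+\sigma c_j}\,d\sigma=\sum_j\log(1+c_j).$$
This is the first identity in (14).

Now let $\xi=\sum_jg_j(2\varkappa)^{-1/2}f_j$, where the $g_j$ are independent centred normal variables with variances $1$, respectively $(1+c_j)^{-1}$. The series converges almost surely in $E(Y)$ and has law $\mu_{2\varkappa}$, respectively $\mu_T$. Since $\sum|c_j|<\infty$, Kakutani's theorem shows that the second product measure has density $\prod_j(1+c_j)^{1/2}e^{-c_jg_j^2/2}$ with respect to the first. As $\sum c_jg_j^2=\langle\xi,S\xi\rangle$, the second identity follows. ∎

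### 5.3. Gluing determinants

Following [F, BFK], we differentiate in $m^2$ and fix the constant at $m=\infty$. The estimate (11) replaces the parameter-dependent symbol calculus in the second step.

**Lemma 5** (BFK formula). $\det A_\Sigma=\det A_{\Sigma'}\cdot\det N$.

*Proof.* Put $\lambda=m^2$ and $\Theta(t)=\int_\Sigma(\theta_\Sigma-\theta_{\Sigma'})(t,x,x)\,dx$. Cutting preserves area and Euler characteristic, and adds $2|Y|$ to the boundary length. So (4) gives $\Theta(t)=|Y|/(4\sqrt{\pi t})+O(\sqrt t)$. Taking the Mellin transform and using $\Gamma(-\frac12)=-2\sqrt\pi$, we get
$$F(\lambda):=\log\frac{\det A_\Sigma}{\det A_{\Sigma'}}=\frac{m|Y|}2-\int_0^\infty e^{-\lambda t}\Big(\Theta(t)-\frac{|Y|}{4\sqrt{\pi t}}\Big)\frac{dt}t .$$
Thus $F=m|Y|/2+o(1)$ as $m\to\infty$. By (7) and Tonelli's theorem,
$$F'(\lambda)=\int_0^\infty e^{-\lambda t}\Theta(t)\,dt=\int_\Sigma\rho .$$
It suffices to show that $\log\det N$ has the same derivative and the same asymptotics.

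By (2), $N_\lambda-N_{\lambda'}=(\lambda-\lambda')U_{\lambda'}^*U_\lambda$. The map $U^*_\lambda:L^2\to H^{1/2}$ is norm-continuous in $\lambda$, so $N_\lambda$ is a $C^1$ path with derivative $U^*U$. By (13),
$$\partial_\lambda\log\det N=\operatorname{tr}(U^*UK)=\int_\Sigma\langle U_x,KU_x\rangle\,dx=\int_\Sigma\rho .$$

Apply (11) on $\Sigma'$ to both copies of $Y$ and add. The metric is smooth across $Y$, so $a$ has opposite signs on the two sides and cancels. Hence $\|(N-2\varkappa)e_k\|_{L^2}\le C\omega_k^{-1/2}$, uniformly for $m\ge1$. In trace norm this gives
$$\|(N-2\varkappa)(2\varkappa)^{-1}\|_1\le C\sum_k\omega_k^{-3/2}\longrightarrow0\qquad(m\to\infty).$$
By (14) and (12), $\log\det N=m|Y|/2+o(1)$. ∎

## 6. End of the proof

**Proof of (a).** By Lemma 1, $\tau\in\mathcal L(\Sigma)$. By Proposition 2, the right side of (a) equals
$$(\det A_{\Sigma'}\det N)^{-1/2}\,e^{-\frac12\langle\eta,(D_0-B^*KB)\eta\rangle}\,W^\tau_\Sigma(\eta).$$
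By Lemma 5 and (5), this is $Z^\tau_\Sigma(\eta)$. ∎

**Proof of (c).** By Lemma 3, the formula
$$\overline Z_\Sigma(\eta)=(\det A_\Sigma)^{-1/2}e^{-\frac12\langle\eta,S_\Sigma\eta\rangle}W_\Sigma(\eta)$$
makes sense for every tame $\eta\in E(\partial\Sigma)$.

*Square integrability.* Cut the closed surface $M$ along $\partial\Sigma$, and let $N_M,\rho_M$ be the resulting objects. The forms $2D_\Sigma$ and $N_M$ are comparable. So under $\mu_{2D_\Sigma}$ the variance of $P_\Sigma\eta(x)$ is at most $C\rho_M(x)$.

As in (10), the function $(x,\eta)\mapsto P_\Sigma\eta(x)$ lies in $\mathcal L(dx\,d\mu_{2D_\Sigma})$. Hence almost every $\eta$ is tame. By (8) and Hölder's inequality, each coefficient of $W_\Sigma$ lies in $L^2(\mu_{2D_\Sigma})$. By (14),
$$e^{-\langle\eta,S_\Sigma\eta\rangle}d\mu'_{2\varkappa}=d\mu'_{2D_\Sigma}.$$
So $\mu_{2\varkappa}$-almost every $\eta$ is tame, and $\overline Z_\Sigma\in H_{\partial\Sigma}$. The measure $\mu'_{2\varkappa}$ is a product over the boundary circles. Therefore $\overline Z_\Sigma$ is the kernel of a Hilbert–Schmidt operator from the incoming to the outgoing state space.

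*Composition.* Let $\Sigma=\Sigma_L\cup_Y\Sigma_R$ and $\eta=(\eta_L,\eta_R)$. By (8), $\overline Z$ is multiplicative under disjoint unions, so
$$\overline Z_{\Sigma'}(\eta,\xi)=\overline Z_{\Sigma_L}(\eta_L,\xi)\,\overline Z_{\Sigma_R}(\xi,\eta_R).$$
By (5), for smooth $\eta$ and $\xi$,
$$\langle(\eta,\xi),S_{\Sigma'}(\eta,\xi)\rangle=\langle\eta,S_\Sigma\eta\rangle+\langle B\eta,KB\eta\rangle+2\langle B\eta,\xi\rangle+\langle\xi,(N-2\varkappa)\xi\rangle .$$
By continuity this holds on $E(\partial\Sigma)\times E(Y)$. By (14), the last term turns $\mu'_{2\varkappa}$ into $\mu'_N$. For tame $\eta$, Proposition 2 and Lemma 5 now give
$$\int\overline Z_{\Sigma_L}\overline Z_{\Sigma_R}\,d\mu'_{2\varkappa}(\xi)
=\frac{e^{-\frac12\langle\eta,S_\Sigma\eta\rangle-\frac12\langle B\eta,KB\eta\rangle}}{(\det A_{\Sigma'}\det N)^{1/2}}\int e^{-\langle B\eta,\xi\rangle}W_{\Sigma'}(\eta,\xi)\,d\mu_N(\xi)=\overline Z_\Sigma(\eta).$$
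Almost every $\eta$ is tame, so this is the composition law. ∎
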